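\documentclass[british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{babel}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HX}{\mathcal{H}_{\mathcal{X}}}
\newcommand{\HY}{\mathcal{H}_{\mathcal{Y}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{o}}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Robustness of Maximum Mean Discrepancy Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

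\begin{document}
\maketitle

\begin{abstract}
A regression model fitted by minimizing the Maximum Mean Discrepancy tolerates the adversarial corruption of a small fraction of the data, covariates included. Alquier and Gerber established this through a non-asymptotic error bound for random designs. We give a short proof of their theorem. The estimator solves a system of normal equations in the least squares sense, and as a result its error is bounded by one function of the sample on which each observation has a small effect. This single property controls both the outliers and the random fluctuations. Under the same assumptions, the proof allows a proportion of outliers eight times larger and gives a deviation term that does not grow with the complexity of the model.
\end{abstract}

\section{Introduction}

A robust estimator should change little when a few observations are replaced by arbitrary values. Minimum distance estimation is a classical way of achieving this \citep{parr,donoho}. The Maximum Mean Discrepancy (MMD) with a bounded kernel suits the purpose well, and \citet{briol} and \citet{cherief} obtained finite sample guarantees for it when the model specifies the whole distribution of the data.

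Regression is harder, because the model says nothing about the covariates. \citet{AG}, henceforth AG, replace the distribution of the covariates by its empirical version. Their main result is that the resulting estimator has an error of order $\epsilon+n^{-1/2}$ when the design is random and a proportion $\epsilon$ of the $n$ observations is chosen by an adversary. This is their Theorem~3, which rests on the oracle inequality in their Lemma~4.\footnote{Statement numbers refer to the arXiv version of AG, appendices included.} The method has since been adapted to measurement errors \citep{chen} and to sparse generalized linear models \citep{kang}, but we know of no other proof of the theorem.

The argument of AG has several stages. They first bound the error of a hybrid distribution, made of the clean covariates and the fitted conditional law (their Theorem~5). This requires an auxiliary kernel and four passages between the clean and the corrupted samples. They then reach the population distribution by lifting a conditional mean operator to a tensor product (their Lemma~2). Three concentration events are combined by union bounds, and an abstract inversion lemma turns the outcome into a bound on the parameter.

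In this paper we work with the residual, that is, the difference between the embeddings of the fitted distribution and of the data. It has the form $C_\theta A-B$, where $A$ and $B$ are second moment operators, and so it is linear in the distribution of the data. The excess risk is then at most one function $S$ of the sample, which moves by at most $8/n$ when an observation is changed. Applied to the outliers, this fact gives the term $8\epsilon$. Applied to the clean sample, it gives concentration. The hybrid distribution, the auxiliary kernel, the union over concentration events and the inversion lemma all disappear, and the tensor product construction reduces to the inequality $\hs{CA}\le\op{C}\hs{A}$. We use no result of AG, and the only non-elementary tool is McDiarmid's inequality.

The ingredients have precedents. The factorization of a joint embedding as $CA$ is the kernel chain rule \citep{fukumizu,song}, which \citet{moskvichev} use to express the joint MMD between two conditional distributions as a Hilbert--Schmidt norm. Embedded residuals underlie the kernel conditional moment methods of \citet{muandet} and \citet{li}. Pairing a variance bound with McDiarmid's inequality is standard for the MMD \citep{gretton,briol,cherief}, and AG do so too. The link between adversarial robustness and concentration in the Hamming distance is developed by \citet{cherapanamjeri}. Our contribution is to combine these ideas into a direct proof.

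In what follows $\X$ and $\Y$ are topological spaces with their Borel $\sigma$-algebras, and $\Z=\X\times\Y$ carries the product $\sigma$-algebra. Like AG, we take the estimator to be measurable and the kernel feature maps to be Bochner integrable. The second property is automatic when $\X$ and $\Y$ are separable.

\section{Kernel mean embeddings: Background}

\subsection{Notation and conventions}

Let $k_\X$ and $k_\Y$ be positive definite kernels on $\X$ and $\Y$, with reproducing kernel Hilbert spaces $\HX$ and $\HY$. We write $u_x=k_\X(x,\cdot)$ and $v_y=k_\Y(y,\cdot)$. Our first assumption gathers Assumptions 1 and 2 of AG.

\begin{assumption}\label{a:kernel}
The kernels $k_\X$ and $k_\Y$ are continuous and bounded by $1$ in absolute value, and the kernel on $\Z$ is the measurable product kernel $k=k_\X\otimes k_\Y$.
\end{assumption}

For two vectors $u$ and $v$, let $vu^*$ be the rank one operator $f\mapsto\langle u,f\rangle v$. We denote the operator norm by $\op{\cdot}$ and the Hilbert--Schmidt norm by $\hs{\cdot}$. The definition $\hs{A}^2=\sum_j\|Ae_j\|^2$, with $(e_j)$ an orthonormal basis, gives
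\begin{equation}\label{e:hs}
\langle vu^*,v'u'^*\rangle_{\mathrm{HS}}=\langle u,u'\rangle\langle v,v'\rangle,
\qquad
\hs{CA}\le\op{C}\hs{A}.
\end{equation}

\subsection{The maximum mean discrepancy and conditional mean embeddings}

To a finite signed measure $\nu$ on $\Z$ we associate its second moment operators
\[
A(\nu)=\int u_xu_x^*\,\nu(\dd x,\dd y),\qquad B(\nu)=\int v_yu_x^*\,\nu(\dd x,\dd y).
\]
Both integrands have Hilbert--Schmidt norm at most $1$. The MMD between two distributions $Q$ and $Q'$ on $\Z$ is
\begin{equation}\label{e:mmd}
\D_k(Q,Q')=\Big\{\iint k\;\dd(Q-Q')\,\dd(Q-Q')\Big\}^{1/2}=\hs{B(Q)-B(Q')},
\end{equation}
where the second equality follows from \eqref{e:hs} on expanding the square.

A bounded linear operator $C:\HX\to\HY$ is a conditional mean embedding operator for a family $(P_{Y|x})_{x\in\X}$ of distributions on $\Y$ if
\[
Cu_x=\int v_y\,P_{Y|x}(\dd y),\qquad\forall x\in\X .
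\]

\section{MMD-based regression}

\subsection{Set-up and definition of the estimator}

The model states that $Y$ has distribution $P_{g(\theta,x)}$ given $X=x$. Here $\theta\in\Theta$, and $x\mapsto P_{g(\theta,x)}$ is a Markov kernel for each $\theta$. For a distribution $Q$ on $\Z$ with first marginal $Q_X$, we let
\[
Q_\theta(\dd x,\dd y)=Q_X(\dd x)\,P_{g(\theta,x)}(\dd y).
\]
Given observations $D_n=(Z_1,\dots,Z_n)$ in $\Z$, with empirical distribution $\hat P^n$, the estimator is\footnote{If the minimum is only attained up to an error $\delta$, then $\delta$ is added to the right-hand side of \eqref{e:basic} below, and hence to the bounds of Lemma~\ref{l:oracle}.}
\[
\hat\theta_n\in\argmin_{\theta\in\Theta}\D_k(\hat P^n_\theta,\hat P^n).
\]
The condition on the model is Assumption 3 of AG.

\begin{assumption}\label{a:model}
Each family $(P_{g(\theta,x)})_{x\in\X}$ has a conditional mean embedding operator $C_\theta$, and $\fC:=\sup_{\theta\in\Theta}\op{C_\theta}<\infty$.
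\end{assumption}

\subsection{Link with the normal equations}

Define the residual of $\theta$ at a point, and under a finite signed measure $\nu$, by
\[
r_\theta(x,y)=(C_\theta u_x-v_y)u_x^*,\qquad
R_\theta(\nu)=\int r_\theta\,\dd\nu=C_\theta A(\nu)-B(\nu).
\]
For any distribution $Q$, integrating first in $y$ gives $B(Q_\theta)=\int (C_\theta u_x)u_x^*\,Q_X(\dd x)=C_\theta A(Q)$. By \eqref{e:mmd}, therefore,
\begin{equation}\label{e:normal}
\D_k(Q_\theta,Q)=\hs{R_\theta(Q)}.
\end{equation}
Thus $\hat\theta_n$ is a least squares solution, within the model, of the normal equations $CA(\hat P^n)=B(\hat P^n)$ for regressing $v_Y$ on $u_X$.

The residuals are bounded. Indeed, $\|C_\theta u_x\|$ is at most $\fC$, and it is also at most $1$ because $C_\theta u_x$ is an average of the vectors $v_y$. Since $1+\min(1,\fC)\le(\fC+3)/2$, we obtain
\begin{equation}\label{e:bounded}
\hs{r_\theta(z)}\le\kappa/2\quad\text{for all }\theta\text{ and }z,\qquad\text{where }\kappa:=\min(4,\fC+3).
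\end{equation}

\section{Theoretical analysis}

\subsection{Set-up}

The clean sample $D_n^0=(Z_1^0,\dots,Z_n^0)$ consists of independent draws from an arbitrary distribution $P^0$ on $\Z$. The statistician sees a corrupted version of it.

\begin{definition}
The sample $D_n$ is an $\epsilon$-adversarial contamination of $D_n^0$ if $Z_i\neq Z_i^0$ for at most $\epsilon n$ indices $i$. These indices and the new values may depend on $D_n^0$ in any way.
\end{definition}

We measure the quality of a parameter by the risk $M(\theta)=\D_k(P^0_\theta,P^0)$. In the notation of AG, $P^0_\theta$ is $P_\theta$. For $\eta\in(0,1)$ we let
\[
\rho_n(\eta)=8\epsilon+n^{-1/2}\big\{\fC+3+\kappa\sqrt{2\log(1/\eta)}\big\}.
\]

\subsection{Non-asymptotic bounds for the estimator}

We begin with an oracle inequality, proved in Appendix~\ref{app:oracle}.

\begin{lemma}\label{l:oracle}
Let Assumptions \ref{a:kernel}--\ref{a:model} hold and let $D_n$ be an $\epsilon$-adversarial contamination of $D_n^0$. Then
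\[
\E\{M(\hat\theta_n)\}\le\inf_{\theta\in\Theta}M(\theta)+8\epsilon+(\fC+3)/\sqrt n
\]
and, for every $\eta\in(0,1)$,
\[
\P\Big\{M(\hat\theta_n)\le\inf_{\theta\in\Theta}M(\theta)+\rho_n(\eta)\Big\}\ge1-\eta .
\]
\end{lemma}

As $\kappa\le\fC+3$, this implies Lemma~4 of AG, whose deviation term is $(\fC+3)\sqrt{2\log(4/\eta)/n}$. Ours is at most $4\sqrt{2\log(1/\eta)/n}$, however large $\fC$ may be.

We now state the main theorem, proved in Appendix~\ref{app:main}. Its first and third parts together are Theorem~3 of AG.

\begin{theorem}\label{t:main}
In the setting of Lemma~\ref{l:oracle}, suppose that $M$ is minimized at $\theta_0$ and that, for a neighbourhood $U$ of $\theta_0$ and a constant $\mu>0$,
\begin{equation}\label{e:growth}
M(\theta)\ge M(\theta_0)+\mu\|\theta-\theta_0\|,\qquad\forall\theta\in U.
\end{equation}
Let $\alpha=\inf_{\theta\notin U}M(\theta)-M(\theta_0)\in(0,2]$ and suppose that $\epsilon\in[0,\alpha/8)$. Then the following hold.
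\begin{enumerate}
\item Almost surely, $\limsup_{n\to\infty}\|\hat\theta_n-\theta_0\|\le8\epsilon/\mu$.
\item Whenever $\rho_n(\eta)<\alpha$, we have $\P\{\|\hat\theta_n-\theta_0\|\le\rho_n(\eta)/\mu\}\ge1-\eta$.
\item Let $C_1=16(\fC+3)^2/\alpha^2$ and $C_2=\alpha^2/\{8(\fC+3)^2\}$. If $\epsilon<\alpha/64$, $n\ge C_1$ and $\eta\in[8e^{-C_2n},1)$, then
\[
\P\Big[\|\hat\theta_n-\theta_0\|<\frac{8\epsilon}{\mu}+\frac{(\fC+3)\{1+\sqrt{2\log(8/\eta)}\}}{\mu\sqrt n}\Big]\ge1-\eta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{e:growth} is the one assumed in Theorem~3 of AG. It requires $M$ to have a corner at $\theta_0$, as is natural when the model is well specified. Contrary to what their Proposition~2 suggests, it fails if $M$ is differentiable at an interior minimizer. If $\|\theta-\theta_0\|$ is replaced by $\|\theta-\theta_0\|^2$ in \eqref{e:growth}, our proof gives the same bounds for $\|\hat\theta_n-\theta_0\|^2$.
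\end{remark}

\subsection{Checking the assumption on the model}

This subsection is not needed for Theorem~\ref{t:main}. To verify Assumption~\ref{a:model}, AG use a criterion on the conditional densities (their Theorem~1 and Corollary~1), which they derive through pseudo-inverses of covariance operators. A criterion of the same kind appears in \citet{dikkala}. It too has a direct proof, given in Appendix~\ref{app:density}, which dispenses with the separability and injectivity conditions of AG.

\begin{proposition}\label{p:density}
Let Assumption~\ref{a:kernel} hold and let $P_{Y|x}(\dd y)=p(y|x)\lambda(\dd y)$ for a $\sigma$-finite measure $\lambda$. Suppose that $p(y|\cdot)\in\HX$ for all $y$ and that $c:=\int\|p(y|\cdot)\|_{\HX}\lambda(\dd y)<\infty$. Then $(P_{Y|x})_{x\in\X}$ has a conditional mean embedding operator $C$ with $\op{C}\le c$. Moreover, $x\mapsto\int h\,\dd P_{Y|x}$ belongs to $\HX$ for every $h\in\HY$.
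\end{proposition}

\section{Conclusion}

The robustness of $\hat\theta_n$ comes from the boundedness of the residuals alone. The norms of the operators $C_\theta$ are needed only in \eqref{e:three} below, to bound the mean of a supremum over the clean sample. Any other bound on that mean would give a corresponding robustness theorem, and this may help with the unbounded designs that AG leave open. We have not treated their fixed design results or their second estimator.

\appendix

\section{Proof of Lemma \ref{l:oracle}}\label{app:oracle}

\subsection{Preliminaries}

Let $\xi_1,\dots,\xi_n$ be i.i.d.\ random vectors in a Hilbert space, with norm at most $b$ and average $\bar\xi$. The centred vectors are orthogonal in expectation, so
\begin{equation}\label{e:variance}
\E\|\bar\xi-\E\xi_1\|\le\big(\E\|\bar\xi-\E\xi_1\|^2\big)^{1/2}=\big(\E\|\xi_1-\E\xi_1\|^2/n\big)^{1/2}\le b/\sqrt n .
\end{equation}

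We also use the inequality of \citet{mcdiarmid}. Let $F$ be a measurable function of $n$ independent random variables that changes by at most $c$ when one of its arguments is changed. Then, with probability at least $1-\eta$,
\begin{equation}\label{e:mcd}
F\le\E F+c\sqrt{(n/2)\log(1/\eta)}.
\end{equation}

\subsection{Proof of the lemma}

\begin{proof}
Fix $\theta\in\Theta$. For $D=(z_1,\dots,z_n)\in\Z^n$, let $\nu_D=n^{-1}\sum_{i=1}^n\delta_{z_i}-P^0$ and
\[
S(D)=\hs{R_\theta(\nu_D)}+\sup_{t\in\Theta}\hs{R_t(\nu_D)}.
\]
By \eqref{e:hs},
\begin{equation}\label{e:three}
S(D)\le\hs{R_\theta(\nu_D)}+\fC\,\hs{A(\nu_D)}+\hs{B(\nu_D)}.
\end{equation}
In particular, $S$ is a continuous seminorm of the pair $(A(\nu_D),B(\nu_D))$, so the supremum raises no question of measurability.

\emph{The excess risk is at most $S$.} By \eqref{e:normal}, $M(t)=\hs{R_t(P^0)}$ and $\hat\theta_n$ minimizes $t\mapsto\hs{R_t(\hat P^n)}$. By linearity, these two functions of $t$ differ by at most $\hs{R_t(\nu_{D_n})}$. Using this at $t=\hat\theta_n$ and at $t=\theta$, we get
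\begin{equation}\label{e:basic}
M(\hat\theta_n)\le M(\theta)+S(D_n).
\end{equation}

\emph{One observation has little effect on $S$.} Replacing $z_i$ by $z'$ adds $\{r_t(z')-r_t(z_i)\}/n$ to $R_t(\nu_D)$. By \eqref{e:bounded} this has norm at most $\kappa/n$ for every $t$, so $S$ changes by at most $2\kappa/n\le8/n$. Restoring the outliers one at a time, and then applying \eqref{e:mcd} to the clean sample, we find that
\begin{align}
S(D_n)&\le S(D_n^0)+8\epsilon &&\text{always,}\label{e:outliers}\\
S(D_n^0)&\le\E S(D_n^0)+\kappa\sqrt{2\log(1/\eta)/n} &&\text{with probability at least }1-\eta.\label{e:deviation}
\end{align}

\emph{The mean of $S$ is small.} For $D=D_n^0$, the three operators in \eqref{e:three} are centred averages of i.i.d.\ terms whose norms, before centring, are at most $2$, $1$ and $1$. Hence \eqref{e:variance} gives
\begin{equation}\label{e:mean}
\E S(D_n^0)\le(2+\fC+1)/\sqrt n .
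\end{equation}

Inequalities \eqref{e:basic}--\eqref{e:mean} prove both claims with $M(\theta)$ in place of $\inf M$. Finally, let $M(\theta)$ decrease to $\inf M$ along a sequence. The events $\{M(\hat\theta_n)\le M(\theta)+\rho_n(\eta)\}$ decrease along it, so their intersection also has probability at least $1-\eta$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{app:main}

\begin{proof}
Suppose that $\rho_n(\eta)<\alpha$. On the event of Lemma~\ref{l:oracle} we have $M(\hat\theta_n)-M(\theta_0)\le\rho_n(\eta)<\alpha$. Thus $\hat\theta_n\in U$, and \eqref{e:growth} gives $\mu\|\hat\theta_n-\theta_0\|\le\rho_n(\eta)$. This is Part~2.

Since $\rho_n(n^{-2})\to8\epsilon<\alpha$, Part~1 follows from Part~2 with $\eta=n^{-2}$ and the Borel--Cantelli lemma.

Part~3 also follows from Part~2, because under its conditions
\[
\rho_n(\eta)<8\epsilon+\frac{\fC+3}{\sqrt n}+(\fC+3)\sqrt{\frac{2\log(8/\eta)}{n}}
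<\frac\alpha8+\frac\alpha4+\frac\alpha2<\alpha .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{p:density}}\label{app:density}

\begin{proof}
For a finite sum $f=\sum_ia_iu_{x_i}$, the reproducing property gives $\sum_ia_ip(y|x_i)=\langle f,p(y|\cdot)\rangle$. Since $\|v_y\|\le1$,
\[
\Big\|\sum_ia_i\int v_y\,P_{Y|x_i}(\dd y)\Big\|_{\HY}\le\int|\langle f,p(y|\cdot)\rangle|\,\lambda(\dd y)\le c\,\|f\|_{\HX}.
\]
The rule $u_x\mapsto\int v_y\,P_{Y|x}(\dd y)$ therefore defines a linear map of norm at most $c$ on the span of the $u_x$. This span is dense in $\HX$, and we take $C$ to be the continuous extension. For $h\in\HY$ we then have $\int h\,\dd P_{Y|x}=\langle h,Cu_x\rangle=(C^*h)(x)$, with $C^*h\in\HX$.
\end{proof}

\end{document}
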